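\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}

\title{Fredholm determinant solutions of Painlev\'e II equations of arbitrary order and gap probabilities for general confining potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

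\begin{document}
\maketitle

\begin{abstract}
Cafasso, Claeys and Girotti attached a Fredholm determinant solution of the Painlev\'e II hierarchy to every even polynomial potential and found its behavior at $-\infty$. We extend their theorem to general even potentials which eventually increase to infinity, and in particular to every real order $n>0$. The asymptotics at $-\infty$ require no smoothness and no growth condition. They hold with an error bound whose constant is absolute and whose exponent is optimal. We also obtain large gap asymptotics, including the multiplicative constant, under a single bound on the first derivative of the potential. The exponent in this bound is optimal too.
\end{abstract}

\section{Introduction}

We call $V:\R\to\R$ a \emph{confining potential} if it is even, locally of bounded variation, nondecreasing on some half-line $[L,\infty)$, and tends to $+\infty$. If one can take $L=0$, we call $V$ a \emph{single well}. Jumps, plateaus and any rate of growth are allowed. This paper is about the kernels
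\begin{equation}\label{kernel}
K(x,y)=\int_0^\infty\varphi(x+u)\varphi(y+u)\,\d u,\qquad
\varphi(s)=\frac1{2\pi}\int_\R \e^{i\theta_s(\lambda)}\d\lambda,\qquad
\theta_s(\lambda)=s\lambda+\int_0^\lambda V(t)\,\d t .
\end{equation}
For $V=\lambda^2$ this is the Airy kernel. For $V=\lambda^{2n}$, $n\in\mathbb N$, it describes the largest momenta of fermions in the trap $V$ \cite{LMS}. The kernels of Cafasso, Claeys and Girotti \cite[Appendix A]{CCG} correspond to
\begin{equation}\label{poly}
V(\lambda)=\lambda^{2n}+\sum_{j=1}^{n-1}(-1)^{n+j}\tau_j\lambda^{2j}.
\end{equation}

Let $\varphi_s(x)=\varphi(s+x)$, and let $\cH_s$ be the operator on $L^2(0,\infty)$ with kernel $\varphi(s+x+y)$. Up to a translation, $\cH_s^2$ is the operator with kernel $K$ on $[s,\infty)$. For $0<\varrho\le1$ we study
\begin{equation}\label{defFq}
F(s;\varrho)=\det(1-\varrho\cH_s^2),\qquad
q(s;\varrho)=\sqrt\varrho\,\varphi(s)+\varrho^{3/2}\big\langle\varphi_s,\cH_s(1-\varrho\cH_s^2)^{-1}\varphi_s\big\rangle .
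\end{equation}
We will show that $\|\cH_s\|<1$, so that $K$ defines a determinantal point process by \cite[Theorem 3]{So}. The operator $\cH_s^2$ is trace class if and only if
\begin{equation}\label{trace}
\int_0^\infty x\varphi(x)^2\d x<\infty .
\end{equation}
In that case $F(s;1)$ is the distribution of the largest particle, and $F(s;\varrho)$ is its thinned version.

For the polynomials \eqref{poly}, the main theorem of \cite{CCG} states that $-(\log F)''$ is the square of a real pole-free solution of the Painlev\'e II hierarchy. This solution decays at $+\infty$ and, if $\varrho=1$, it is asymptotic to $(|s|/\binom{2n}{n})^{1/2n}$ at $-\infty$. The case $n=1$ is due to Tracy and Widom \cite{TW}. Later work gave the asymptotics for $\varrho\ne1$ \cite{HZ,XHXZZ}, and versions for several intervals \cite{CT} and for finite temperature \cite{BCT}. These papers all treat polynomial $V$ by Riemann--Hilbert methods.

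\medskip

To go beyond polynomials we first need the equation. Consider the recursion operator
\[
\cL f=-f''-4q\int_s^\infty qf'\,\d x ,
\]
for which $\cL q=-q''+2q^3$ and $\cL^2q=q''''-10q(q')^2-10q^2q''+6q^5$. For \eqref{poly}, the hierarchy of \cite{CCG} becomes, after the substitution $s\mapsto(-1)^{n+1}s$,
\begin{equation}\label{PII}
V(\sqrt{\cL})\,q+sq=0 .
\end{equation}
For other $V$ we define $V(\sqrt\cL)$ through squared eigenfunctions, as Ablowitz, Been and Carr \cite{ABC} do for the fractional mKdV equation. For $\Im\lambda>0$ let
\begin{equation}\label{ZS}
\psi_1'=q\psi_2,\qquad \psi_2'=q\psi_1-i\lambda\psi_2,\qquad (\psi_1,\psi_2)\to(1,0)\quad\text{as }s\to+\infty ,
\end{equation}
and put $Z=\e^{is\lambda}(\psi_1^2-\psi_2^2)$. If $\varphi\in L^1(0,\infty)$, we will see that $\cL Z=\lambda^2Z$, that $Z$ extends continuously to real $\lambda$, and that the first of the formulas
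\begin{equation}\label{calculus}
q(s;\varrho)=\frac{\sqrt\varrho}{2\pi}\int_\R \e^{i\theta_0(\lambda)}Z(s,\lambda)\,\d\lambda,\qquad
V(\sqrt\cL)\,q:=\frac{\sqrt\varrho}{2\pi}\int_\R V(\lambda)\e^{i\theta_0(\lambda)}Z(s,\lambda)\,\d\lambda
\end{equation}
holds. The second is the definition. Both integrals are limits as $\Lambda\to\infty$ with a cutoff $\chi(\lambda/\Lambda)$, where $\chi\in C_c^\infty(\R)$ and $\chi(0)=1$. For polynomial $V$ the contour can be moved to $\Im\lambda=1$, and one recovers the usual powers of $\cL$.

The behavior at $-\infty$ is expressed through
\begin{equation}\label{WN}
W(a)=\frac1\pi\int_{-a}^a\frac{V(t)\,\d t}{\sqrt{a^2-t^2}},\qquad
N(a)=\int_{(0,a)}t\sqrt{1-t^2/a^2}\;\d V(t).
\end{equation}
For $s$ sufficiently negative, and for all $s<-V(0+)$ if $V$ is a single well, the equation $W(a)=-s$ has a unique solution $a=a(s)>0$. We write $N=N(a(s))$. Both $a$ and $N$ tend to infinity as $s\to-\infty$; see Section \ref{sec:g}. Our main result is the following.

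\begin{theorem}\label{thm:main}
Let $V$ be a confining potential and $0<\varrho\le1$. Then $\|\cH_s\|<1$ for all $s\in\R$. The function $q(s;\varrho)$ is real and continuous on $\R$, and $q(s;\varrho)=\sqrt\varrho\,\varphi(s)+\mathcal O(\int_s^\infty\varphi^2)\to0$ as $s\to+\infty$.
\begin{itemize}
\item[(a)] There is an absolute constant $C$ such that, for all sufficiently negative $s$,
\begin{equation}\label{main}
\left|\frac{2q(s;1)}{a(s)}-1\right|\le C\,N^{-2/3}.
\end{equation}
In particular $q(s;1)\sim a(s)/2$ as $s\to-\infty$. If $V$ is a single well, \eqref{main} holds whenever $N\ge1$.
\item[(b)] The bound is optimal. There are $c>0$ and a sequence of single wells and values of $s$, with $N\to\infty$, for which the left side of \eqref{main} is at least $cN^{-2/3}$.
\item[(c)] Whenever $F$ is defined, that is, under \eqref{trace}, we have
\begin{equation}\label{TWf}
F(s;\varrho)=\exp\left\{-\int_s^\infty(x-s)\,q(x;\varrho)^2\,\d x\right\}.
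\end{equation}
If $\varphi\in L^1(0,\infty)$, then $q(s;\varrho)$ solves \eqref{PII}. Both hypotheses hold if, for large $\lambda$, $V$ is locally absolutely continuous and $V'=\mathcal O(V^\beta)$ for some $\beta<2$.
\end{itemize}
\end{theorem}

Identities of the type \eqref{TWf} for Hankel operators with smooth kernels are due to Krajenbrink \cite{Kr} and Bothner \cite{Bo}, and our proof of \eqref{TWf} is a variant of theirs. The main new parts are (a) and (b). Part (a) is an analogue of Freud's conjecture for orthogonal polynomials \cite{LuMS}, with $a(s)$ in the role of the Mhaskar--Rakhmanov--Saff number.

\begin{remark}\label{rem:power}
Let $V=|\lambda|^{2n}$ with real $n>0$, and write $\binom{2n}{n}=\Gamma(2n+1)/\Gamma(n+1)^2$. Then
\[
\frac a2=\binom{2n}{n}^{-\frac1{2n}}|s|^{\frac1{2n}},\qquad N=\frac{\pi n}{2(n+1)}\,a|s| .
\]
Thus the root behavior found in \cite{CCG} holds for every real order, and it holds uniformly in $n\in[1,\infty)$. For $V=\cosh\lambda$ we get $q\sim\frac12\log|s|$, and for $V=\log(1+\lambda^2)$ we get $q\sim\e^{|s|/2}$.
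\end{remark}

We turn to large gap asymptotics. In the Airy case it is known \cite{DIK,BBD} that
\begin{equation}\label{airy}
\log F(s;1)=-\frac{|s|^3}{12}-\frac18\log|s|+\frac{\log2}{24}+\zeta'(-1)+o(1),\qquad s\to-\infty .
\end{equation}
For integers $n>1$ the constant term was left open in \cite{CCG}. It was found in \cite{XHXZZ} for $\varrho<1$, and in \cite{DLXYZ} for the different family of distributions introduced in \cite{CIK}. We give our result first for pure powers.

\begin{theorem}\label{thm:power}
Let $V=|\lambda|^{2n}$ with real $n>0$. As $s\to-\infty$,
\[
F(s;1)\sim \e^{\zeta'(-1)}\,n^{-\frac1{12}}\binom{2n}{n}^{\frac1{24n}}\,|s|^{-\frac{2n+1}{24n}}
\exp\left\{-\frac{n^2}{(n+1)(2n+1)}\binom{2n}{n}^{-\frac1n}|s|^{2+\frac1n}\right\}.
\]
\end{theorem}

\begin{remark}
For integers $n>1$, the exponent $-\frac{2n+1}{24n}$ corrects the value $-\frac12$ stated in \cite{CCG}. As a check, inserting the formal series $q^2=(|s|/6)^{1/2}+cs^{-2}+\cdots$ in $\cL^2q+sq=0$ gives $c=-\frac5{48}$.
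\end{remark}

For general $V$, with $a=a(s)$, define
\begin{equation}\label{defE}
E(s)=\frac18\sum_{k\ge1}kc_k^2,\qquad c_k=\frac2\pi\int_0^\pi\theta_s(a\cos\vartheta)\cos k\vartheta\,\d\vartheta .
\end{equation}
The sum is finite if $V$ is a polynomial.

\begin{theorem}\label{thm:gap}
Let $V$ be a confining potential.
\begin{itemize}
\item[(a)] Under \eqref{trace}, $\log F(s;1)\sim-E(s)$ as $s\to-\infty$. Moreover $F(s;1)\le\e^{-E(s)}$ for all sufficiently negative $s$, and for all $s<-V(0+)$ if $V$ is a single well.
\item[(b)] Suppose that, for large $\lambda$, $V$ is locally absolutely continuous and
\begin{equation}\label{reg}
\lambda^2V'(\lambda)=\mathcal O\big(I(\lambda)^\beta\big),\qquad I(\lambda):=\int_0^\lambda t\,\d V(t),
\end{equation}
for some $\beta<4/3$. Then \eqref{trace} holds, and
\begin{equation}\label{gap}
\log F(s;1)=-E(s)-\frac1{12}\log\frac{a^2W'(a)}{4}+\zeta'(-1)+o(1),\qquad s\to-\infty .
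\end{equation}
\item[(c)] There is a single well which satisfies \eqref{reg} with $\beta=4/3$ and for which \eqref{gap} is false.
\end{itemize}
\end{theorem}

Part (b) covers the polynomials \eqref{poly} and all the examples in Remark \ref{rem:power}. For instance, $V=|\lambda|$ gives
\[
\log F(s;1)=-\frac{\pi^2s^4}{192}-\frac16\log|s|+\frac1{12}\log\frac8\pi+\zeta'(-1)+o(1).
\]

For a rough potential there is no analytic continuation and no explicit local parametrix. We therefore replace the Riemann--Hilbert problem by a quadratic extremal problem, in the spirit of Widom \cite{W69}, and show that it is coercive with an absolute constant. Section \ref{sec:2} proves Theorem \ref{thm:main}(c) and the behavior at $+\infty$. Section \ref{sec:3} analyzes the extremal problem and proves the rest of Theorem \ref{thm:main}. Section \ref{sec:4} derives an exact factorization of $F(s;1)$, from which Theorems \ref{thm:power} and \ref{thm:gap} follow.

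\section{The Painlev\'e equation and the Tracy--Widom formula}\label{sec:2}

We write $\hat k(z)=\int_0^\infty k(x)\e^{izx}\d x$. This maps $L^2(0,\infty)$ onto the Hardy space $H^2$ of the upper half plane $\C_+$, and $\int_\R|\hat k|^2=2\pi\|k\|^2$.

Integration by parts gives
\begin{equation}\label{vdC}
\left|\int_\Lambda^{\Lambda'}\e^{i\theta_x}\d\lambda\right|\le\frac2{V(\Lambda)+x},\qquad
\varphi(x)=-\frac1\pi\int_{(0,\infty)}\sin\theta_x\;\d\Big(\frac1{V+x}\Big).
\end{equation}
The first formula holds for $L\le\Lambda<\Lambda'$ with $V(\Lambda)+x>0$, and the second for $x>-\inf V$. Hence $\varphi$ is real, continuous, and $\mathcal O(1/x)$ at $+\infty$. By Hilbert's inequality, $\cH_s$ is bounded.

\begin{lemma}\label{lem:tail}
Let $V\ge0$ be confining, with total variation at most $C_0$ on $[0,\Lambda]$. Suppose that $V$ is locally absolutely continuous on $[\Lambda,\infty)$ with $0\le V'\le C_0V^\beta$, where $1\le\beta<2$. Then $\varphi\in L^1(0,\infty)$, and $\int_X^\infty x\varphi^2\d x\le CX^{\beta-2}$ for $X\ge1$, with $C$ depending only on $C_0$ and $\beta$.
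\end{lemma}

\begin{proof}
In the second formula of \eqref{vdC}, the interval $[0,\Lambda]$ contributes at most $C_0x^{-2}$. The rest equals
\[
\frac1\pi\Im\int_0^\infty t\e^{-tx}\int_\Lambda^\infty\e^{ix\lambda}\,\e^{i\theta_0}V'\e^{-tV}\d\lambda\,\d t .
\]
We have $\int_\Lambda^\infty(V'\e^{-tV})^2\d\lambda\le C_0\int_0^\infty v^\beta\e^{-2tv}\d v=Ct^{-\beta-1}$. By the Plancherel theorem and Minkowski's inequality, the $L^2(X,\infty)$ norm of the rest is at most $C\int_0^\infty t^{(1-\beta)/2}\e^{-tX}\d t$. Thus $\int_X^\infty\varphi^2\le CX^{\beta-3}$. Both claims follow by summing over dyadic intervals.
\end{proof}

Adding a constant to $V$ only translates $\varphi$, so the lemma proves the last sentence of Theorem \ref{thm:main}(c).

In the rest of this section we use that $\|\cH_s\|<1$, which is proved independently in Section \ref{sec:norm}. For $s'>s$, the operator $\cH_{s'}$ is a translate of the compression of $\cH_s$ to $L^2(\frac{s'-s}2,\infty)$. Hence $\cH_s$ is strongly continuous and $\|\cH_s\|$ is nonincreasing. The continuity of $q$ and its behavior at $+\infty$ now follow from \eqref{defFq}.

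\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Put $\kappa=\sqrt\varrho$, and let $k_1,k_2\in L^2(0,\infty)$ solve the Marchenko equations
\begin{equation}\label{march}
k_1+\kappa\cH_sk_2=0,\qquad k_2+\kappa\cH_sk_1=-\kappa\varphi_s .
\end{equation}
They are continuous, $k_2(0)=-q$, and
\begin{equation}\label{defR}
k_1(0)=R(s):=\varrho\langle\varphi_s,(1-\varrho\cH_s^2)^{-1}\varphi_s\rangle .
\end{equation}
Suppose for the moment that $\varphi$ is replaced by a smooth function of compact support. Then $(\partial_s\cH_s)k=\partial_x\cH_sk=-k(0)\varphi_s-\cH_s\partial_xk$. Differentiating \eqref{march}, we find
\[
(\partial_s-\partial_x)k_2+\kappa\cH_s\partial_sk_1=0,\qquad
\partial_sk_1+\kappa\cH_s(\partial_s-\partial_x)k_2=-q\kappa\varphi_s .
\]
By uniqueness, $(\partial_s-\partial_x)k_2=qk_1$ and $\partial_sk_1=qk_2$. It follows that $R'=-q^2$, and that $\psi_1=1+\hat k_1$, $\psi_2=\hat k_2$ solve \eqref{ZS}. Also $(\log F)'=R$, because $\partial_s\cH_s^2=-\varphi_s\otimes\varphi_s$.

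Under \eqref{trace}, approximate $\varphi$ on a half-line $[s_0,\infty)$ by such functions, both uniformly and in $L^2((1+|x|)\d x)$. The operators $\cH_s$ converge in Hilbert--Schmidt norm, so the integrated forms of these differential identities pass to the limit. Since $F\to1$ and $R\to0$ at $+\infty$, we obtain \eqref{TWf}.

With $Z_1=\e^{is\lambda}(\psi_1^2+\psi_2^2)$ and $Z_2=2\e^{is\lambda}\psi_1\psi_2$, the system \eqref{ZS} gives
\[
Z'=i\lambda Z_1,\qquad Z_1'=i\lambda Z+2qZ_2,\qquad Z_2'=2qZ_1 .
\]
Eliminating $Z_1$ and $Z_2$ yields $\cL Z=\lambda^2Z$ for $\Im\lambda>0$.

Now let $\varphi\in L^1(0,\infty)$. This implies \eqref{trace}, since $\varphi=\mathcal O(1/x)$. The operator $\cH_s$ is then compact on $L^1(0,\infty)$ and maps it into $L^1\cap L^\infty$. By the Fredholm alternative, $k_1,k_2\in L^1$. Thus
\[
\e^{i\theta_0}Z=\e^{i\theta_s}(1+\hat w),\qquad w=2k_1+k_1*k_1-k_2*k_2\in L^1(0,\infty).
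\]
The transform $m\mapsto\frac1{2\pi}\int m\e^{i\lambda x}\d\lambda$ sends the tempered distributions $\e^{i\theta_s}$ and $(V+s)\e^{i\theta_s}=-i(\e^{i\theta_s})'$ to $\varphi_s(x)$ and $-x\varphi_s(x)$. Both are bounded and continuous on $[-1,\infty)$. The cutoff convolves them with a Schwartz approximate identity, so the results converge boundedly on $[0,\infty)$. The first formula in \eqref{calculus} and equation \eqref{PII} therefore amount to
\[
\kappa\varphi(s)+\kappa\int_0^\infty\varphi_sw\,\d x=q,\qquad \int_0^\infty x\varphi_sw\,\d x=0 .
\]
Both follow from \eqref{march}:
\begin{align*}
\kappa\int\varphi_sw&=2\kappa\langle\varphi_s,k_1\rangle+\langle\kappa\cH_sk_1,k_1\rangle-\langle\kappa\cH_sk_2,k_2\rangle=\kappa\langle\varphi_s,k_1\rangle=q-\kappa\varphi(s),\\
\kappa\int x\varphi_sw&=2\langle\kappa\varphi_s+\kappa\cH_sk_1,xk_1\rangle-2\langle\kappa\cH_sk_2,xk_2\rangle=-2\langle k_2,xk_1\rangle+2\langle k_1,xk_2\rangle=0 .\qedhere
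\end{align*}
\end{proof}

\section{Asymptotics for $q(s;1)$ as $s\to-\infty$}\label{sec:3}

From now on $\varrho=1$. In this section $c$, $C$ and the constants implied by $\lesssim$ are absolute.

\subsection{The $g$-function}\label{sec:g}

Put $\tau(t)=t/\sqrt{1-t^2}$. By Fubini's theorem, $W(a)=V(0+)+\frac2\pi\int_{(0,a)}\arccos(t/a)\,\d V(t)$. So $W$ is locally absolutely continuous, tends to $+\infty$, and
\begin{equation}\label{Wprime}
aW'(a)=\frac2\pi\int_{(0,a)}\tau(t/a)\,\d V(t).
\end{equation}
For a single well, this shows that $a(s)$ exists and is unique for $s<-V(0+)$.

In general, write $\d V=\d V_+-\d V_-$ on $(0,\infty)$, with $\d V_-$ carried by $(0,L]$. Fix $L'\ge4L$ such that
\begin{equation}\label{Lprime}
\int_{(0,L']}t\,\d V_+\ge8\int t\,\d V_- .
\end{equation}
Let $N_+$ be defined like $N$, with $\d V_+$ in place of $\d V$. For $a\ge2L'$ we have
\begin{equation}\label{half}
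a\int\tau(t/a)\,\d V_-\le2\int t\,\d V_-\le N_+/2 .
\end{equation}
Hence $W'>0$ for large $a$, and $N_+\ge N\ge N_+/2\to\infty$. This proves the claims made after \eqref{WN}.

The substitution $V(\lambda)\mapsto aV(a\lambda)$, $s\mapsto as$ replaces $\cH_s$ by a unitarily equivalent operator. It preserves $F$, $N$, $E$ and $a^2W'(a)$, and divides $a$, $q$ and $R$ by $a$. \emph{We use it to assume $a=1$.} Let $\Delta=(-1,1)$ and $\Sigma=\R\setminus[-1,1]$, and define
\begin{equation}\label{defg}
g(z)=-\frac12\sum_{k\ge1}c_k\big(z-\sqrt{z^2-1}\big)^k,\qquad z\in\C_+ .
\end{equation}
Since $\theta_s$ is locally Lipschitz, $\sum k^2c_k^2<\infty$, and $g$ is continuous up to $\R$. On $\R$ we set
\[
\Phi=\theta_s+2\Re g,\qquad U=-\Im g,\qquad \sigma=\e^{-2U}.
\]
Then $\Phi$ is odd and vanishes on $\Delta$, while $U$ is even and vanishes on $\Sigma$.

Let $v_k=\frac2\pi\int_0^\pi(V(\cos\vartheta)+s)\cos k\vartheta\,\d\vartheta$. Then $v_0=0$ by the choice of $a$, and $v_1=0$ by parity. Integration by parts gives $v_2=4N/\pi$ and $2kc_k=v_{k-1}-v_{k+1}$. In particular
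\begin{equation}\label{ginf}
g(z)=\frac{N}{2\pi z}+\mathcal O(z^{-2}),\qquad z\to\infty .
\end{equation}

\begin{lemma}\label{lem:g}
With $\eta(z)=\sqrt{z^2-1}/z$, we have almost everywhere
\begin{align}
\Phi'(\lambda)&=V(\lambda)-V(1-)+\frac2\pi\int_{(0,1)}\arctan\big(\tau(t)\eta(\lambda)\big)\,\d V(t),&&\lambda>1,\label{Phi}\\
U'(\lambda)&=-\frac1{2\pi}\int_{(0,1)}\log\left|\frac{\tau(\lambda)+\tau(t)}{\tau(\lambda)-\tau(t)}\right|\d V(t),&&0<\lambda<1.\label{U}
\end{align}
Suppose that $V$ is a single well, or that $s$ is sufficiently negative. Then the last term of \eqref{Phi} is nonnegative, $\Phi'$ is nondecreasing on $(0,\infty)$, and
\begin{equation}\label{lower}
\Phi'(1+t)\ge cN\min(1,t)^{1/2}\quad(t>0),\qquad U(\lambda)\ge cN(1-\lambda^2)^{3/2}\quad(\lambda\in\Delta).
\end{equation}
Moreover $U(\lambda)\ge U(\lambda')-C_V$ for $0\le\lambda\le\lambda'\le1$, where $C_V$ depends only on the original potential.
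\end{lemma}

\begin{proof}
From $2kc_k=v_{k-1}-v_{k+1}$ we get $-2g'=\sum v_k(z-\sqrt{z^2-1})^k$. As a function of $z-\sqrt{z^2-1}$, this lies in the Hardy space of the disk, is real at the center, and has real part $V+s$ on the circle. The function $1-\frac2\pi\arctan(\tau(t)\eta(z))$ has the same properties, with real part $\mathbf 1_{|\lambda|>t}$. By superposition,
\[
-2g'(z)=s+V(1-)-\frac2\pi\int_{(0,1)}\arctan\big(\tau(t)\eta(z)\big)\,\d V(t).
\]
Taking boundary values gives \eqref{Phi} and \eqref{U}.

For $0<\eta<1$ we have $t\sqrt{1-t^2}\le\partial_\eta\arctan(\tau(t)\eta)\le\tau(t)$. By \eqref{half}, the last term of \eqref{Phi} has $\eta$-derivative at least $N/\pi$. This proves the claims on $\Phi$.

With $y=\tau(t)/\tau(\lambda)$, the logarithm in \eqref{U} is at least
\[
2\min(y,1/y)\ge2t\sqrt{1-t^2}\,\lambda\sqrt{1-\lambda^2}.
\]
This settles the case of a single well, with $C_V=0$. In general, let $L$ and $L'\le\frac12$ now denote the rescaled points. For $\lambda\ge L'$, the logarithm is at most $6t/\tau(\lambda)$ when $t\le L$, and at least $2t/\tau(\lambda)$ when $t\le L'$. By \eqref{Lprime}, $\d V_-$ cancels at most half of the contribution of $\d V_+$. So $-U'\ge cN\lambda\sqrt{1-\lambda^2}$ on $[L',1]$.

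Finally, the logarithm is at most $\log|\frac{\lambda+t}{\lambda-t}|$. The integral of this function against $\d\lambda\,\d V_-(t)$ over $[0,L']\times(0,L]$ is finite and invariant under the rescaling. This gives $C_V$. Since $N\to\infty$, it also extends \eqref{lower} to $[0,L']$.
\end{proof}

The next lemma takes the place of contour deformation. Its first part is a $\bar\partial$-argument as in \cite{MM}.

\begin{lemma}\label{lem:mu}
Assume the hypotheses of Lemma \ref{lem:g}.
\begin{itemize}
\item[(i)] There is a finite complex measure $\mu$ on $\{z\in\C_+:|\Re z|\ge1\}$ such that
\begin{equation}\label{mu}
\int_\Sigma\e^{i\Phi}f\,\d\lambda=\int f\,\d\mu
\end{equation}
for $f\in H^\infty$ (as an improper integral) and for squares of $H^2$ functions. For measurable $m\ge0$ and $f\in H^2$,
\begin{equation}\label{slice}
\int m(\Im z)\,\d|\mu|\le6\int_0^\infty m(t)\e^{-t\Phi'(1+t)}\d t,\qquad \int|f|^2\d|\mu|\le3\int_\R|f|^2 .
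\end{equation}
\item[(ii)] For all $f\in H^2$ we have $\left|\int_\R\e^{i\Phi}f^2\right|\le0.96\int_\R|f|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $z=\lambda+it$ and $\Xi=\e^{i\Phi(\lambda)-t\Phi'(\lambda)}\mathbf 1_{0<t<\lambda-1}$. Since $\partial_tf=i\partial_\lambda f$, integration by parts gives
\[
\int_1^\infty\e^{i\Phi}f\,\d\lambda=\iint_{\C_+}f\,(i\partial_\lambda-\partial_t)\Xi .
\]
Here truncation at $\lambda=\Lambda$ produces a boundary term of size at most $\|f\|_\infty/\Phi'(\Lambda)$, which tends to $0$. The measure $(i\partial_\lambda-\partial_t)\Xi$ equals $i\e^{i\Phi}\,\d_\lambda(\e^{-t\Phi'})\,\d t$ for $\lambda>1+t$, plus $(1+i)\e^{i\Phi-t\Phi'}\d t$ on the ray $\lambda=1+t$. As $\Phi'$ is monotone, its slice at height $t$ has mass at most $3\e^{-t\Phi'(1+t)}$. Adding the mirror image for $\lambda<-1$ gives $\mu$ and the first bound.

The second bound follows from $|\hat k(\lambda+it)|\le\int_0^\infty|k(x)|\e^{-tx}\d x$, because the Laplace transform has norm $\sqrt\pi$ on $L^2(0,\infty)$. By density, \eqref{mu} extends to squares of $H^2$ functions.

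(ii) Write $\e^{i\Phi}=\e^{i\Phi_1}\e^{i\Phi_2}$ with $\Phi_1=\Phi\mathbf 1_{\lambda>0}$ and $\Phi_2=\Phi\mathbf 1_{\lambda<0}$. Each $\Phi_j'$ is nonnegative and monotone on $\R$. As distributions on $x>0$,
\[
\frac1{2\pi}\int_\R\e^{i\Phi_j+ix\lambda}\d\lambda=\frac i{2\pi}\int_\R\e^{i\Phi_j+ix\lambda}\,\d\Big(\frac1{\Phi_j'+x}\Big),
\]
and the right side has modulus at most $1/(2\pi x)$. By Hilbert's inequality, the Hankel operator with symbol $\e^{i\Phi_j}$ has norm at most $\frac12$. Nehari's theorem gives $b_j\in H^\infty$ with $|b_j\e^{-i\Phi_j}-1|\le\frac12$.

Then $b=\frac25b_1b_2\e^{-i\Phi}$ satisfies $|\arg b|\le\pi/3$ and $0.1\le|b|\le0.9$. Hence $|1-b|^2\le1-|b|+|b|^2\le0.91<0.96^2$. Since $\int_\R b_1b_2f^2=0$, we have $\int_\R\e^{i\Phi}f^2=\int_\R\e^{i\Phi}(1-b)f^2$, and the claim follows.
\end{proof}

\subsection{Normalization of the extremal problem}\label{sec:norm}

For $\gamma\in\C$ and $h=\gamma+\hat k\in\gamma+H^2$, define
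\[
Q(h)=\|k\|^2+\Re\left[\gamma^2\varphi(s)+2\gamma\int_0^\infty\varphi_sk+\int_0^\infty k\,\cH_sk\right].
\]
By \eqref{ginf}, multiplication by $\e^{ig}$ is a bicontinuous bijection of $\gamma+H^2$.

\begin{lemma}\label{lem:norm}
For $h\in\gamma+H^2$,
\begin{equation}\label{Qnorm}
2\pi Q(\e^{ig}h)=-N|\gamma|^2+\int_\R|h-\gamma|^2-\int_\Delta|h|^2+2\int_\Delta\e^{2U}(\Re h)^2+\Re\int h^2\d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Both sides are continuous in $h$. So we may assume that $h_1:=\e^{ig}h=\gamma+\hat k$ with $k\in C_c^\infty([0,\infty))$. Then
\[
2\pi Q(h_1)=\int_\R|h_1-\gamma|^2+\Re\int_\R\e^{i\theta_s}h_1^2,\qquad \e^{i\theta_s}h_1^2=\e^{i\Phi+2U}h^2 .
\]
By \eqref{ginf}, $h_1-h=\frac{iN\gamma}{2\pi z}+\mathcal O(z^{-2})$. So the principal value of $\int_\R(h_1-h)$ is $N\gamma/2$, and
\[
\int_\R|h_1-\gamma|^2=\int_\R|h-\gamma|^2+\int_\Delta(\e^{2U}-1)|h|^2-N|\gamma|^2 .
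\]
Now use \eqref{mu} and $|h|^2+\Re h^2=2(\Re h)^2$.
\end{proof}

For $\gamma=0$ and $h=f\in H^2$, the right side of \eqref{Qnorm} is
\begin{equation}\label{D}
D(f)=\int_\Sigma|f|^2+2\int_\Delta\e^{2U}(\Re f)^2+\Re\int f^2\d\mu
=\int_\R\big(|f|^2+\Re(\e^{i\Phi}f^2)\big)+2\int_\Delta(\e^{2U}-1)(\Re f)^2 .
\end{equation}
Lemma \ref{lem:mu} and $U\ge0$ give the key estimate
\begin{equation}\label{coercive}
\int_\R|f|^2+\int_\Delta\e^{2U}(\Re f)^2+\int|f|^2\d|\mu|\lesssim D(f).
\end{equation}
Thus $Q$ is coercive on $H^2$. Taking $k$ real or purely imaginary, we find $\|\cH_s\|<1$. This holds for all sufficiently negative $s$, and hence for all $s$, because $\|\cH_s\|$ is nonincreasing.

We can now minimize $Q$ separately over $\Re k$ and $\Im k$. By \eqref{defFq} and \eqref{defR}, $\pm\varphi(s)-\langle\varphi_s,(1\pm\cH_s)^{-1}\varphi_s\rangle=\pm q-R$. Therefore
\begin{equation}\label{minQ}
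\min_{h\in\gamma+H^2}Q(h)=q\,\Re(\gamma^2)-R\,|\gamma|^2 .
\end{equation}

\subsection{The global parametrix}

Let
\[
p(z)=\Big(\frac{1+z}{1-z}\Big)^{1/4},\qquad u(z)=\log|p(z)| ,
\]
with $p$ analytic in $\C\setminus\overline\Sigma$ and positive on $\Delta$. On $\Sigma$ we use boundary values from $\C_+$. They satisfy $\bar p=-ip$. For $\gamma=\gamma_+\e^{-i\pi/4}+\gamma_-\e^{i\pi/4}$ with $\gamma_\pm\in\R$, put
\[
A=-i\gamma_+p+i\gamma_-/p\in\gamma+H^2,\qquad A^*=\gamma_+p+\gamma_-/p\in\bar\gamma+H^2 .
\]
On $\Delta$, $A$ is imaginary and $A^*$ is real. On $\Sigma$, $\bar A=A^*$. Hence, by Cauchy's theorem,
\[
\int_\R(\bar A-\bar\gamma)f=\int_\Delta(\bar A-A^*)f,\qquad f\in H^2 .
\]
Taking $f=A-\gamma$ and using $\int_\Delta p^{\pm1}=\pi/\sqrt2$, we get
\[
\int_\R|A-\gamma|^2-\int_\Delta|A|^2=\int_\Delta(A^*\Re\gamma-\Im A\,\Im\gamma)=\pi\Re(\gamma^2).
\]
We substitute $h=A+f$ in \eqref{Qnorm} and use these two identities. By \eqref{minQ},
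\begin{equation}\label{var}
(2\pi q-\pi)\Re(\gamma^2)+(N-2\pi R)|\gamma|^2=\Re\int A^2\d\mu+\min_{f\in H^2}\big[D(f)+2\Lambda_A(f)\big],
\end{equation}
where $\Lambda_A(f)=\Re\int Af\,\d\mu-\int_\Delta A^*\Re f$.

If $f_A$ is the minimizer, the minimum equals $\Lambda_A(f_A)$. The expression $\Lambda_{A'}(f_A)=-D(f_A,f_{A'})$, in which $D(\cdot,\cdot)$ is the polarization of $D$, is bilinear and symmetric in $A$ and $A'$.

Let $\nu=|\mu|+\sigma\mathbf 1_\Delta\d\lambda$. Let $\mathfrak X$ be the real Hilbert space of functions in $L^2(\nu)$ which are real on $\Delta$, with norm $\|\cdot\|_\nu$. Take $A=-ip$, and define $v,v^0\in\mathfrak X$ by
\[
v=-ip+f_A,\quad v^0=-ip\quad\text{on }\C_+;\qquad\qquad v=2\e^{2U}\Re f_A,\quad v^0=p\quad\text{on }\Delta .
\]
Comparing the coefficients of $\gamma_+\gamma_-$ and of $\gamma_+^2$ in \eqref{var}, we obtain the exact formulas
\begin{equation}\label{exact}
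2\pi q-\pi=\Re\int\frac{iv}p\,\d\mu-\frac12\int_\Delta\frac{\sigma v}p,\qquad
N-2\pi R=-\Re\int ipv\,\d\mu-\frac12\int_\Delta\sigma pv .
\end{equation}
We have $\e^{2|u|}\le(1+2/\Im z)^{1/2}$ on $\C_+$, and $\e^{2|u|}\le2(1-\lambda^2)^{-1/2}$ on $\Delta$. So \eqref{lower} and \eqref{slice} give, for $N\ge1$,
\begin{equation}\label{moments}
\int\d\nu\lesssim N^{-2/3},\qquad \int\e^{2|u|}\d\nu\lesssim N^{-1/3}.
\end{equation}

\subsection{An integral equation}

We now show that $v$ solves an integral equation with an explicit kernel. Define
\[
S(w,z)=\frac1{w-z}\Big(\frac{p(w)}{p(z)}-\frac{p(z)}{p(w)}\Big),\qquad
T(w,z)=\frac1{w-z}\Big(\frac{p(w)}{p(z)}+\frac{p(z)}{p(w)}\Big).
\]
For $y\in\mathfrak X$, $z\in\C_+$ and $x\in\Delta$, let
\begin{align}
4\pi(\cT y)(z)&=\int S(\cdot,z)y\,\d\mu-\overline{\int S(\cdot,\bar z)y\,\d\mu}-i\int_\Delta T(\cdot,z)\sigma y,\label{T1}\\
4\pi(\cT y)(x)&=2\Im\int T(\cdot,x)y\,\d\mu-\int_\Delta S(\cdot,x)\sigma y .\label{T2}
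\end{align}

\begin{proposition}\label{prop:T}
The map $\cT$ sends $\mathfrak X$ into itself, $v=v^0+\cT v$, and $\|y\|_\nu\lesssim\|y-\cT y\|_\nu$ for all $y\in\mathfrak X$.
\end{proposition}

\begin{proof}
Given $y\in\mathfrak X$, we claim that there are $f\in H^2$ and a real $r\in L^2(\Delta)$ such that
\begin{equation}\label{model}
2\Re f=\sigma y\ \text{ on }\Delta,\qquad \int_\Sigma\bar f\xi+\int_\Delta r\xi+\int y\xi\,\d\mu=0\quad\text{for all }\xi\in H^2 .
\end{equation}
Indeed, minimize $\int_\Sigma|f|^2+2\Re\int yf\,\d\mu$ under the first condition. This problem is coercive, since $\int_\R|f|^2=2\int_\R(\Re f)^2$. The first variation is a bounded functional of $\Re\xi\in L^2(\R)$ which vanishes when $\Re\xi=0$ on $\Delta$. So it equals $-2\int_\Delta r\Re\xi$ for some $r$. Using both $\xi$ and $i\xi$ gives \eqref{model}.

Next we show that every solution of \eqref{model} satisfies $f=\cT y$ on $\C_+$ and $r=\cT y$ on $\Delta$. For $\lambda\in\Sigma$, the relation $\bar p=-ip$ gives
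\[
\overline{S(\lambda,\bar z)}=-iT(\lambda,z),\qquad \overline{T(\lambda,\bar z)}=-iS(\lambda,z).
\]
Let $z\in\C_+$. We insert the three $H^2$ functions $S(\cdot,\bar z)$, $S(\cdot,z)$, $T(\cdot,\bar z)$ in \eqref{model}, and move the integrals over $\Sigma$ to $\Delta$ by Cauchy's formula. After conjugating the first and third identities, we get
\begin{align*}
4\pi f(z)+i\int_\Delta fT(\cdot,z)+\int_\Delta rS(\cdot,z)+\overline{\int S(\cdot,\bar z)y\,\d\mu}&=0,\\
-i\int_\Delta\bar fT(\cdot,z)+\int_\Delta rS(\cdot,z)+\int S(\cdot,z)y\,\d\mu&=0,\\
i\int_\Delta fS(\cdot,z)+\int_\Delta rT(\cdot,z)+\overline{\int T(\cdot,\bar z)y\,\d\mu}&=0 .
\end{align*}
Subtracting the second identity from the first gives $f=\cT y$. In the third, let $z\to x\in\Delta$ and take imaginary parts. Since $\Im\int_\Delta rT(\cdot,z)\to2\pi r(x)$ almost everywhere, this gives $r=\cT y$. In particular $\cT y\in\mathfrak X$.

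The Euler--Lagrange equation for $f_A$ says that \eqref{model} holds with $y=v$, $f=f_A$ and $r=v-p$. Hence $v=v^0+\cT v$.

Finally, let $d=y-\cT y$. Put $\xi=f$ in \eqref{model} and take real parts. We have $y=d+f$ on $\C_+$ and $r=2\e^{2U}\Re f-d$ on $\Delta$. Using \eqref{coercive}, we find
\[
D(f)=\int_\Delta d\,\Re f-\Re\int df\,\d\mu\lesssim\|d\|_\nu\,D(f)^{1/2}.
\]
Since $y=2\e^{2U}\Re f$ on $\Delta$, a second use of \eqref{coercive} gives $\|y\|_\nu\lesssim\|d\|_\nu+D(f)^{1/2}\lesssim\|d\|_\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a)}

Proposition \ref{prop:T} gives $\|v\|_\nu\lesssim\|v^0\|_\nu$. By \eqref{exact} and \eqref{moments}, for $N\ge1$,
\begin{equation}\label{third}
|2q-1|+|2\pi R-N|\lesssim N^{-1/3}.
\end{equation}
To improve the bound on $q$, we use that $p$ and $1/p$ are large at opposite ends of $\Delta$. We do so with a weight, following the idea of Combes and Thomas \cite{CoT}.

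Let $\e^{2u_1}=\epsilon N^{1/3}$, where the absolute constant $\epsilon>0$ is chosen below. By \eqref{third} we may assume $u_1>0$. Let $\tilde u$ be the point of $[-u_1,u_1]$ nearest to $u$, and put
\[
\delta=|u-\tilde u|,\qquad \omega=\e^{-\tilde u}.
\]

We have $p(w)^4-p(z)^4=\frac{2(w-z)}{(1-w)(1-z)}$. The triangle inequality then gives
\[
|w-z|\ge|1-w^2|^{1/2}|1-z^2|^{1/2}\sinh\big(2|u(w)-u(z)|\big).
\]
The numerators of $S$ and $T$ are at most $2\cosh(u(w)-u(z))$. So all kernels in \eqref{T1} and \eqref{T2} are bounded by
\[
\frac1{|1-w^2|^{1/2}\,|1-z^2|^{1/2}\,\sinh|u(w)-u(z)|}.
\]
Passing from $\cT$ to $\omega\cT\omega^{-1}-\cT$ multiplies these kernels by a real factor of modulus at most $\e^t-1$, where $t=|\tilde u(w)-\tilde u(z)|$. If $t>0$, then $|u(w)-u(z)|=t+\delta(w)+\delta(z)$. Also $\e^t-1\le2\e^{-x}\sinh(t+x)$ for $x\ge0$. So the new kernels are bounded by the rank one kernel
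\[
\frac{2\,\e^{-\delta(w)}\e^{-\delta(z)}}{|1-w^2|^{1/2}|1-z^2|^{1/2}} .
\]
Now $\e^{-2\delta}\le\e^{2u_1-2|u|}$, and $\e^{-2|u|}/|1-z^2|=\e^{2|u|}/\max_\pm|1\pm z|^2\le\e^{2|u|}$. By \eqref{moments},
\[
\|\omega\cT\omega^{-1}-\cT\|\lesssim\int\frac{\e^{-2\delta}}{|1-z^2|}\,\d\nu\lesssim\e^{2u_1}N^{-1/3}=\epsilon .
\]

Apply Proposition \ref{prop:T} to $y=\omega v$. Since $y-\cT y=\omega v^0+(\omega\cT\omega^{-1}-\cT)y$, we get $\|\omega v\|_\nu\lesssim\|\omega v^0\|_\nu$ once $\epsilon$ is small enough. Both $\omega|p|$ and $1/(\omega|p|)$ are at most $\e^\delta$. So \eqref{exact}, the Cauchy--Schwarz inequality and \eqref{moments} give
\[
|2q-1|\lesssim\int\e^{2\delta}\d\nu\le\int\d\nu+\e^{-2u_1}\int\e^{2|u|}\d\nu\lesssim N^{-2/3}.
\]
Undoing the rescaling gives \eqref{main}.\qed

\subsection{Proof of Theorem \ref{thm:main}(b)}

Take $V=M\lambda^2+B\mathbf 1_{|\lambda|>1}$ and $s=-M/2$. Then $a=1$, $N=\pi M/8$, $U=\frac M6(1-\lambda^2)^{3/2}$, and $\Phi'\ge B$ on $\Sigma$.

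Let $B\to\infty$ with $M$ fixed. Then $\|v\|_\nu$ stays bounded, and $\int\e^{2|u|}\d|\mu|\to0$ by \eqref{slice}. So the $\mu$-integrals in \eqref{exact} tend to $0$, and the one in \eqref{T2} tends to $0$ locally uniformly in $\Delta$. Passing to weak limits of $v$ in $L^2(\Delta)$, we obtain
\[
2\pi(1-2q)\longrightarrow G:=\big\langle(1+\cS)^{-1}\sqrt\sigma\,p,\ \sqrt\sigma/p\big\rangle ,
\]
where $\cS$ has kernel $\frac1{4\pi}\sqrt{\sigma(x)}S(\lambda,x)\sqrt{\sigma(\lambda)}$ on $L^2(\Delta)$. Under $\lambda=\tanh2u$, the kernel $S/4\pi$ is unitarily equivalent to convolution with $1/(2\pi\cosh u)$, whose Fourier transform lies in $(0,\frac12]$. Hence $0\le\cS\le\frac12$, and $1+\cS$ is indeed invertible.

Let $\cS_d$ be the block diagonal part of $\cS$ for the splitting of $\Delta$ at $0$. Then $\|(1+\cS_d)^{-1}-\frac56\|\le\frac16$. With $m_j=\int_0^1\sigma p^{2j}$, the resolvent identity gives
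\[
G\ge\frac53m_0-\frac13\sqrt{m_1m_{-1}}-\|\cS-\cS_d\|\,(m_1+m_{-1}).
\]
As $M\to\infty$, we have $m_j\sim\frac43\Gamma(\frac{2-j}3)\,l^{1-j/2}$ for $j=0,\pm1$, where $l=(8M/3)^{-2/3}$. For $\lambda<0<x$,
\[
S(\lambda,x)=\frac{1}{\sqrt{(1-\lambda^2)(1-x^2)}\,\cosh(u(x)-u(\lambda))}\le\frac{2p(x)}{(1+x)\,p(\lambda)(1-\lambda)} .
\]
So $\|\cS-\cS_d\|\le\frac1{2\pi}\int_0^1\sigma p^2(1+x)^{-2}\d x\sim m_1/8\pi$. Altogether,
\[
\liminf_{M\to\infty}\frac Gl\ge\frac{20}9\Gamma(\tfrac23)-\frac49\Gamma(\tfrac13)^{1/2}-\frac2{9\pi}\Gamma(\tfrac13)^2>3-0.73-0.51>0 .
\]
Since $l$ is a constant multiple of $N^{-2/3}$, it remains to choose $B$ large enough for each $M$.\qed

\section{Asymptotics for $F(s;1)$ as $s\to-\infty$}\label{sec:4}

\subsection{Factorization of the determinant}

We keep $a=1$ and work in the real Hilbert space $L^2(\R;\R)$. Each $r$ in it is the real part of a unique $f_r\in H^2$. For a bounded function $m$ with $m(-\lambda)=\overline{m(\lambda)}$, define a symmetric operator $\cH[m]$ by
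\[
\langle r,\cH[m]r\rangle=\frac12\Re\int_\R mf_r^2 .
\]
It is orthogonally equivalent to $\cH\oplus(-\cH)$, where $\cH$ has kernel $\check m(x+y)$ on $(0,\infty)$ and $\check m(x)=\frac1{2\pi}\int m\e^{i\lambda x}\d\lambda$. In particular
\begin{equation}\label{HSform}
\tr\big(\cH[m_1]\cH[m_2]\big)=2\int_0^\infty x\,\check m_1\check m_2\,\d x,\qquad F(s;1)={\det}_2\big(1+\cH[\e^{i\theta_s}]\big),
\end{equation}
whenever the operators are Hilbert--Schmidt. Here $\det_2(1+\cB)=\det((1+\cB)\e^{-\cB})$.

We need the operator form of the strong Szeg\H o theorem \cite{W76}, \cite[Chapter 10]{BS}, transferred to $\R$ by the Cayley transform. If $\psi$ is real, odd and continuous, vanishes at infinity, and belongs to the Sobolev space $H^{1/2}$, then
\begin{equation}\label{szego}
{\det}_2\big(1+\cH[\e^{i\psi}]\big)=\exp\Big(-\int_0^\infty x|\check\psi(x)|^2\d x\Big).
\end{equation}
The left side is the determinant of the product of the Toeplitz operators with symbols $\e^{\pm i\psi}$. For $\psi=-2\Re g$, the integral equals $\frac1\pi\iint_{\C_+}|g'|^2$, which is $E(s)$ by \eqref{defg}.

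\begin{proposition}\label{prop:fact}
Assume \eqref{trace} and the hypotheses of Lemma \ref{lem:g}. Then $\cB=\e^{-U}\cH[\e^{i\Phi}]\e^{-U}$ is Hilbert--Schmidt, $\|\cB\|\le0.96$, and
\begin{equation}\label{fact}
\log F(s;1)=-E(s)-J+\log{\det}_2(1+\cB),
\end{equation}
where
\begin{equation}\label{J}
J=\tr\big(\cH[\e^{i\Phi}]\cH[1-\sigma]\big)=\frac1{2\pi^2}\int_\Sigma\int_\Delta\frac{(1-\cos\Phi(\lambda))(1-\sigma(t))}{(\lambda-t)^2}\,\d t\,\d\lambda .
\end{equation}
\end{proposition}

\begin{proof}
The norm bound follows from Lemma \ref{lem:mu}(ii) and $U\ge0$. Let $\mathcal Yr=\Re(\e^{-ig}f_r)$ and $\mathcal X=\e^U\mathcal Y$. Both operators are invertible. Since $\mathcal Xr=\Re(\e^{-i\Re g}f_r)$, we have $\mathcal X^*\mathcal X=1+\cH[\e^{-2i\Re g}]$. So $\mathcal C=\mathcal X\mathcal X^*-1$ is Hilbert--Schmidt, and $\det_2(1+\mathcal C)=\e^{-E}$ by \eqref{szego}.

Lemma \ref{lem:norm} with $\gamma=0$ and \eqref{D} state that
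\[
1+\cH[\e^{i\theta_s}]=\mathcal Y^*\big(\e^{2U}+\cH[\e^{i\Phi}]\big)\mathcal Y=\mathcal X^*(1+\cB)\mathcal X .
\]
Hence $\cB$ is Hilbert--Schmidt. By similarity and the product rule for $\det_2$,
\[
F(s;1)={\det}_2\big((1+\cB)(1+\mathcal C)\big)={\det}_2(1+\cB)\,\e^{-E}\,\e^{-\tr\cB\mathcal C}.
\]

We have $\tr\cB\mathcal C=\tr\big(\cH[\e^{i\Phi}](\mathcal Y\mathcal Y^*-\sigma)\big)$. Consider the orthogonal map $r\mapsto\Re(if_r)$. Every $\cH[m]$ anticommutes with it, while $\mathcal Y\mathcal Y^*$ commutes with it. From $\int\sigma r^2=\frac12\int\sigma|f_r|^2+\frac12\Re\int\sigma f_r^2$, we see that the anticommuting part of $\mathcal Y\mathcal Y^*-\sigma$ is $-\cH[\sigma]=\cH[1-\sigma]$. Commuting and anticommuting Hilbert--Schmidt operators are orthogonal. So $\tr\cB\mathcal C$ equals the trace in \eqref{J}.

For real even $m\in C_c^\infty(\Delta)$, the function $\int_0^\infty x\check m(x)\e^{i\lambda x}\d x$ is integrable in $\lambda$. On $\Sigma$ it equals $-\frac1{2\pi}\int m(t)(\lambda-t)^{-2}\d t$. Integrating it against $\e^{i\Phi}-1$ gives the second equality in \eqref{J}, with $m$ in place of $1-\sigma$. The continuous function $1-\sigma\in H^{1/2}$ is a limit of such $m$, uniformly and in $H^{1/2}$. The double integral passes to the limit, because $\Phi$ is locally Lipschitz and $\Phi(\pm1)=0$.
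\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}(a)]
Since $J\ge0$ and $\log(1+x)\le x$, formula \eqref{fact} gives $F\le\e^{-E}$.

Return to the original variables, and regard the sum in \eqref{defE} as a function $\mathcal E(a,s)$ of two independent variables. Let $v_k$ be the cosine coefficients of $V(a\cos\vartheta)+s$. Then $2kc_k=a(v_{k-1}-v_{k+1})$ and $2\partial_ac_k=v_{k-1}+v_{k+1}$. So the series for $\partial_a\mathcal E$ telescopes, and
\[
\partial_a\mathcal E=\frac a{16}v_0^2=\frac a4(W(a)+s)^2,\qquad \partial_s\mathcal E=\frac a4c_1 .
\]
The change of $a(s)$ between $s$ and $s'$ therefore contributes only $\mathcal O(|s-s'|^2)$ to $E(s')-E(s)$. Hence
\begin{equation}\label{Eprime}
E'(s)=-\frac{aN}{2\pi}.
\end{equation}
By \eqref{third}, $(\log F)'=R=\frac{aN}{2\pi}(1+\mathcal O(N^{-4/3}))$. Integration gives $\log F\sim-E$.
\end{proof}

\subsection{Comparison with the Airy determinant}

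We prove Theorem \ref{thm:gap}(b). We may assume $1<\beta<4/3$. Constants may now depend on $V$. Since $I(\lambda)\lesssim\lambda V(\lambda)$ for large $\lambda$, \eqref{reg} implies $V'=\mathcal O(V^\beta)$. So \eqref{trace} holds by Lemma \ref{lem:tail}.

Rescale to $a=1$. Then \eqref{reg} holds for $\lambda\ge\frac12$, with the same constant. By \eqref{Wprime} and \eqref{half}, the quantity $M=a^2W'(a)$ satisfies
\[
M=\frac2\pi\int_{(0,1)}\tau\,\d V,\qquad N+I(1)+\int_{(0,1)}\tau\,|\d V|\lesssim M .
\]
In particular $M\to\infty$.

We mark by the subscript $\Ai$ the objects attached to the potential $M\lambda^2$ at the point $-M/2$. This is the rescaled Airy case with $s=-M^{2/3}/2$. For it,
\[
\Phi_\Ai=\frac M3(\lambda^2-1)^{3/2}\quad(\lambda>1),\qquad U_\Ai=\frac M6(1-\lambda^2)^{3/2},\qquad E_\Ai=\frac{M^2}{96}.
\]
So \eqref{airy} reads $\log F_\Ai+E_\Ai=-\frac1{12}\log\frac M4+\zeta'(-1)+o(1)$. By \eqref{fact}, it suffices to show that
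\begin{equation}\label{goal}
J-J_\Ai\to0,\qquad \log{\det}_2(1+\cB)-\log{\det}_2(1+\cB_\Ai)\to0 .
\end{equation}
All estimates below apply to the Airy potential as well.

\paragraph{Estimates near the endpoints.}
On $[\frac12,1]$ we have $V'\lesssim M^\beta$. For $\lambda\ge1$ we have $I(\lambda)\le I(1)+\lambda(V(\lambda)-V(1))$, and so
\begin{equation}\label{Vprime}
V'(\lambda)\lesssim\big(M+V(\lambda)-V(1)\big)^\beta\le\big(M+\Phi'(\lambda)\big)^\beta .
\end{equation}
By the first inequality, $V(\lambda)-V(1)\le M$ as long as $\lambda-1\le cM^{1-\beta}$. Hence $V'\lesssim M^\beta$ on $[\frac12,1+M^{-1/2}]$.

Let $j(y)$ be either $\arctan y-y$ or $\log|\frac{1+y}{1-y}|-2y$. In both cases $j(y)=\mathcal O(y^3)$ at $0$, and $\int_0^\infty|j(y)|y^{-3}\d y<\infty$. Splitting at $t=\frac12$ and using $\d t\le\tau^{-3}\d\tau$, we get for small $\eta>0$
\[
\int_{(0,1)}|j(\tau(t)\eta)|\,|\d V(t)|\lesssim M\eta^3+M^\beta\eta^2\lesssim M^\beta\eta^2 .
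\]
We use this to replace the kernels in \eqref{Phi} and \eqref{U} by their linear parts. These contribute $M\eta(\lambda)$ and $-M/(2\tau(\lambda))$, just as for the Airy potential. Thus
\[
|\Phi'-\Phi_\Ai'|+|U'-U_\Ai'|\lesssim M^\beta|\lambda-1|\qquad\text{for }|\lambda-1|\le M^{-1/2}.
\]

Put $\ell=M^{-2/3}$ and $Y=M^{(4/3-\beta)/4}$. Then $M^\beta\ell^2=Y^{-4}$ and $Y\ell\le M^{-1/2}$. It follows that
\begin{equation}\label{local}
|\Phi-\Phi_\Ai|+|U-U_\Ai|\lesssim Y^{-2}\ \text{ for }|\lambda-1|\le Y\ell,\qquad
\ell\,\Phi'(1+\ell y)\asymp\sqrt y\ \text{ for }0<y\le Y .
\end{equation}
By the last claim of Lemma \ref{lem:g}, $U$ and $U_\Ai$ exceed $cY^{3/2}-C$ for $|\lambda|\le1-Y\ell$. Hence
\begin{equation}\label{sup}
\|\e^{-U}-\e^{-U_\Ai}\|_\infty\lesssim Y^{-2}.
\end{equation}

\paragraph{Hilbert--Schmidt estimates.}
Let $\phi(x)=\frac1\pi\int_0^\infty\cos(\Phi+x\lambda)\,\d\lambda$. This is the function \eqref{kernel} for the single well $\Phi'$. Consider the rescaled well $\widetilde V(y)=\ell\Phi'(\ell y)$ and the point $\Lambda=1+1/\ell$. By \eqref{local}, $\widetilde V(\Lambda)\asymp1$. By \eqref{Phi} and \eqref{Vprime},
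\[
\Phi''\lesssim(M+\Phi')^\beta+M(\lambda-1)^{-1/2}.
\]
So $\widetilde V'\lesssim1+\widetilde V^\beta\lesssim\widetilde V^\beta$ on $[\Lambda,\infty)$. Lemma \ref{lem:tail} gives, uniformly in $M$,
\begin{equation}\label{tail}
\int_{X/\ell}^\infty x\phi^2\,\d x\lesssim X^{-1/2},\qquad X\ge1 .
\end{equation}
Split the integral defining $\phi$ at $1+Y\ell$, and use \eqref{local} and \eqref{vdC}. This gives $|\phi-\phi_\Ai|\lesssim\ell Y^{-1/2}$ on $[0,\infty)$. With $X=Y^{2/5}$, we conclude from \eqref{HSform} that
\begin{equation}\label{HSdiff}
\big\|\cH[\e^{i\Phi}]-\cH[\e^{i\Phi_\Ai}]\big\|_\HS^2\lesssim X^2Y^{-1}+X^{-1/2}\lesssim Y^{-1/5}.
\end{equation}
We also have
\begin{equation}\label{HSlog}
\big\|\cH[\e^{i\Phi}]\big\|_\HS^2+\big\|\cH[1-\sigma_\Ai]\big\|_\HS^2\lesssim\log M .
\end{equation}
For the first term, combine \eqref{tail} with $|\phi|\lesssim\min(1,1/x)$, which follows from \eqref{vdC}. For the second, $m=1-\sigma_\Ai$ has $L^1$ norm and total variation at most $2$, so $|\check m|\lesssim\min(1,1/x)$. In addition $\int x^2\check m^2\lesssim\int(m')^2\lesssim1/\ell$.

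\paragraph{Conclusion.}
In $J$ we first replace $\sigma$ by $\sigma_\Ai$, using the double integral in \eqref{J}. We then replace $\Phi$ by $\Phi_\Ai$, using the trace. By \eqref{local}, \eqref{sup}, \eqref{HSdiff} and \eqref{HSlog},
\[
|J-J_\Ai|\lesssim Y^{-2}\int_1^\infty\frac{1-\cos\Phi}{\lambda^2-1}\,\d\lambda+Y^{-1/10}\sqrt{\log M}\lesssim Y^{-1/10}\log M .
\]
The same estimates give $\|\cB-\cB_\Ai\|_\HS\lesssim Y^{-1/10}\sqrt{\log M}$. Along the segment $\cB_t$ from $\cB_\Ai$ to $\cB$, we have $\|\cB_t\|\le0.96$ and $\|\cB_t\|_\HS\lesssim\sqrt{\log M}$. Therefore
\[
\Big|\frac{\d}{\d t}\log{\det}_2(1+\cB_t)\Big|=\big|\tr\big(\cB_t(1+\cB_t)^{-1}(\cB-\cB_\Ai)\big)\big|\lesssim Y^{-1/10}\log M .
\]
Since $Y$ is a positive power of $M$, this proves \eqref{goal}, and with it Theorem \ref{thm:gap}(b).\qed

\begin{proof}[Proof of Theorem \ref{thm:power}]
For $V=|\lambda|^{2n}$, condition \eqref{reg} holds with $\beta=1$, and $a^2W'(a)=2na|s|$. The function $E$ is homogeneous of degree $2+\frac1n$ in $|s|$. So \eqref{Eprime} gives $E=\frac n{2n+1}\frac{aN|s|}{2\pi}$. Insert the values of Remark \ref{rem:power} in \eqref{gap}.
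\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}(c)}

Fix a small $\delta>0$ and let $a_k=4^k$, $k\ge1$. Define the single well $V$ by $V(0)=0$ and
\[
V'(\lambda)=2\lambda+\delta^{-2}\sum_ka_k^2\,\mathbf 1_{[a_k,\,a_k+1/a_k]}(\lambda),\qquad\lambda>0 .
\]
Then $\lambda^2V'=\mathcal O(\lambda^4)$ and $I\ge\frac23\lambda^3$. So \eqref{reg} holds with $\beta=4/3$. Also $V'=\mathcal O(V)$, so \eqref{trace} holds.

Let $k$ be large, let $a\in[a_k-\delta/a_k,\,a_k]$, and put $\ell=a_k^{-2}$. Rescale to $a=1$. The terms of index less than $k$ are then carried by $[0,\frac12]$, and their mass is $\mathcal O(\delta^{-2}a_k^2)=o(a_k^3)$. By \eqref{Wprime} and \eqref{U}, $M\sim a_k^3$ and $U\le C$ on $(1-\ell,1)$. Here and below, constants are independent of $\delta$ once $k$ is large.

By \eqref{Phi}, the $k$-th term gives $\Phi'(1+t)\ge1/(2\delta\ell)$ for $t\ge3\delta\ell$. So $\int|p|^2\d|\mu|\le C\sqrt{\delta\ell}$ by \eqref{slice}. In \eqref{var}, take $A=-ip$ and the trial function $f\in H^2$ with $\Re f=\epsilon p\,\mathbf 1_{(1-\ell,1)}$. We obtain
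\[
N-2\pi R\le C\sqrt{\delta\ell}+(C\epsilon^2-2\epsilon)\int_{1-\ell}^1p^2\le-c\sqrt\ell ,
\]
if first $\epsilon$ and then $\delta$ are chosen small enough.

In the original variables, by \eqref{Eprime}, this says that $(\log F+E)'\ge c'>0$ for the corresponding values of $s$. Since $W'(a)\sim a_k$, these values fill an interval of length $\delta(1+o(1))$. On this interval $\log F+E$ varies by at least $c'\delta/2$, whereas $\log M$ varies by $o(1)$ as $k\to\infty$. So \eqref{gap} fails, and it would fail with any other constant term.\qed

\begin{thebibliography}{99}\small

\bibitem{ABC} M. J. Ablowitz, J. B. Been and L. D. Carr, Integrable fractional modified Korteweg--de Vries, sine-Gordon, and sinh-Gordon equations, arXiv:2203.13755.

\bibitem{BBD} J. Baik, R. Buckingham and J. DiFranco, Asymptotics of Tracy--Widom distributions and the total integral of a Painlev\'e II function, \emph{Comm. Math. Phys.} 280 (2008).

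\bibitem{Bo} T. Bothner, A Riemann--Hilbert approach to Fredholm determinants of Hankel composition operators: scalar-valued kernels, arXiv:2205.15007.

\bibitem{BCT} T. Bothner, M. Cafasso and S. Tarricone, Momenta spacing distributions in anharmonic oscillators and the higher order finite temperature Airy kernel, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 58 (2022).

\bibitem{BS} A. B\"ottcher and B. Silbermann, \emph{Analysis of Toeplitz Operators}, 2nd ed., Springer, 2006.

\bibitem{CCG} M. Cafasso, T. Claeys and M. Girotti, Fredholm determinant solutions of the Painlev\'e II hierarchy and gap probabilities of determinantal point processes, \emph{Int. Math. Res. Not.} (2021), arXiv:1902.05595.

\bibitem{CT} M. Cafasso and S. Tarricone, The Riemann--Hilbert approach to the generating function of the higher order Airy point processes, preprint (2021).

\bibitem{CIK} T. Claeys, A. Its and I. Krasovsky, Higher order analogues of the Tracy--Widom distribution and the Painlev\'e II hierarchy, \emph{Comm. Pure Appl. Math.} 63 (2010).

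\bibitem{CoT} J. M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, \emph{Comm. Math. Phys.} 34 (1973).

\bibitem{DLXYZ} D. Dai, W.-G. Long, S.-X. Xu, L.-M. Yao and L. Zhang, The multiplicative constant in asymptotics of higher-order analogues of the Tracy--Widom distribution, arXiv:2501.12679.

\bibitem{DIK} P. Deift, A. Its and I. Krasovsky, Asymptotics of the Airy-kernel determinant, \emph{Comm. Math. Phys.} 278 (2008).

\bibitem{HZ} L. Huang and L. Zhang, Higher order Airy and Painlev\'e asymptotics for the mKdV hierarchy, \emph{SIAM J. Math. Anal.} 54 (2022).

\bibitem{Kr} A. Krajenbrink, From Painlev\'e to Zakharov--Shabat and beyond: Fredholm determinants and integro-differential hierarchies, arXiv:2008.01509.

\bibitem{LMS} P. Le Doussal, S. N. Majumdar and G. Schehr, Multicritical edge statistics for the momenta of fermions in non-harmonic traps, \emph{Phys. Rev. Lett.} 121 (2018), arXiv:1802.06436.

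\bibitem{LuMS} D. S. Lubinsky, H. N. Mhaskar and E. B. Saff, A proof of Freud's conjecture for exponential weights, \emph{Constr. Approx.} 4 (1988).

\bibitem{MM} K. T.-R. McLaughlin and P. D. Miller, The $\bar\partial$ steepest descent method for orthogonal polynomials on the real line with varying weights, \emph{Int. Math. Res. Not.} (2008), arXiv:0805.1980.

\bibitem{So} A. Soshnikov, Determinantal random point fields, \emph{Russian Math. Surveys} 55 (2000).

\bibitem{TW} C. A. Tracy and H. Widom, Level-spacing distributions and the Airy kernel, \emph{Comm. Math. Phys.} 159 (1994).

\bibitem{W69} H. Widom, Extremal polynomials associated with a system of curves in the complex plane, \emph{Adv. Math.} 3 (1969).

\bibitem{W76} H. Widom, Asymptotic behavior of block Toeplitz matrices and determinants II, \emph{Adv. Math.} 21 (1976).

\bibitem{XHXZZ} J. Xia, Y.-F. Hao, S.-X. Xu, L. Zhang and Y.-Q. Zhao, Asymptotics of the deformed higher order Airy-kernel determinants and applications, arXiv:2306.14835.

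\end{thebibliography}
\end{document}
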